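\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\res}{\operatorname{res}}
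\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Minimal Networks and Intersection Pairings]{Minimal Networks Compute the Intersection Pairing of Higher Laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le showed that the tropical Fock--Goncharov coordinates of a higher lamination are lengths of minimal tripods in the affine building. He asked for a geometric description of the pairing between two arbitrary higher laminations.

We give one for $SL_n$ and $PGL_n$, for every $n$, on a disc with marked points. The pairing is the least length of a planar network whose vertices lie in one building and whose faces lie in a second.

The proof rests on a min--max theorem for webs. Skew Howe duality turns its witnesses into valuations on a Grassmannian, and a Poisson bracket forces these valuations to come from planar networks.
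\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our starting point is a pair of classical results, each equating a maximum with a minimum. The first comes from combinatorics.

\begin{theorem}[Egerv\'ary; Kuhn and Munkres]
For a square integer matrix $[c_{ij}]$, the largest value of $\sum_i c_{i\sigma(i)}$ over permutations $\sigma$ is the smallest value of $\sum a_i+\sum b_j$ over integers with $a_i+b_j\ge c_{ij}$.
\end{theorem}

The second comes from topology. A lamination on a surface defines a function on a space of $SL_2$ local systems. The top degree of this function along a second lamination is, up to normalization, the least number of crossings between the two \cite{FG}.

Le linearized the first result in order to generalize the second. Higher laminations on a disc are represented by polygons in the affine building of $PGL_n$ \cite{Le1,GS}, which has a coweight-valued distance $d$. He proved the following formula, conjectured in \cite{LO}.

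\begin{theorem}[\cite{Le}]\label{le}
For $i+j+k=n$, the tropicalized Fock--Goncharov coordinate is
$$f^t_{ijk}(x_1,x_2,x_3)=\min_p\ \langle\omega_i,d(p,x_1)\rangle+\langle\omega_j,d(p,x_2)\rangle+\langle\omega_k,d(p,x_3)\rangle .$$
\end{theorem}

This computes the intersection pairing when one lamination lies in a cone attached to a triangulation. Section 4.4 of \cite{Le} asks for a description valid for all pairs. We prove the following, which is stated precisely as Theorem~\ref{metric}.

\begin{theorem}\label{intro}
Let $x$ and $y$ be generic polygons representing any two higher laminations on a disc with marked points. Their intersection pairing is
$$\min\ \sum_e\big\langle d(Y(\mathrm{right}\ e),Y(\mathrm{left}\ e)),\ d(X(\mathrm{tail}\ e),X(\mathrm{head}\ e))\big\rangle .$$
The minimum is over graphs in the disc, with a map $X$ from the vertices to the building extending $x$, and a map $Y$ from the faces to the building extending $y$.
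\end{theorem}

The closest work since \cite{Le} concerns $n=3$, where non-elliptic webs give each lamination a preferred filling \cite{FKK}. Shen, Sun and Weng \cite{SSW} define an intersection number of $SL_3$ webs, show that it recovers the tropical coordinates, and expect it to give the whole pairing. Early and Lam \cite{EL} realize positive tropical Pl\"ucker vectors of rank three by minimal tripods in planar graphs. We do not choose a preferred filling. The graph that we produce is labelled in a way that depends on both laminations.

Section 2 collects tools from linear algebra and representation theory. Section 3 proves a min--max theorem for webs. Section 4 translates it to the building and proves Theorem~\ref{intro}. Section 5 says what remains open.

\section{Linearization}

Put $\cO=\C[[t]]$, $\cK=\C((t))$ and $\deg=-\operatorname{val}$. The degree of a lattice is the degree of the determinant of a basis. For lattices $L,L'$ we write $d(L,L')=(\mu_1\ge\mu_2\ge\cdots)$ if $L$ has a basis $e_i$ such that the $t^{-\mu_i}e_i$ are a basis of $L'$. A point of an irreducible variety defined over $\overline\Q$ is \emph{generic} if it lies in no proper closed subset defined over $\overline\Q$.

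\subsection{Potentials for block matrices}

For $s\times s$ matrices $\phi_e$ and complex $N\times N$ matrices $A_e$, put $\det_A\phi=\det\sum_e A_e\otimes\phi_e$. Part (2) of the next theorem takes the place of Hall's theorem.

\begin{theorem}[\cite{DW,DM}]\label{hall}
Let the $\phi_e$ be complex.
\begin{enumerate}
\item As $N$ and $A$ vary, the functions $\det_A$ span the ring of $SL_s\times SL_s$ invariants of the tuple $\phi$. This ring is finitely generated.
\item If $\dim\sum_e\phi_e S\ge\dim S$ for all subspaces $S$, then for every $N\ge s$ some $\det_A\phi$ is nonzero.
\end{enumerate}
\end{theorem}

Take a bipartite graph with a coordinate space over $\cK$ at each vertex, of total dimension $s$ on each side. Give each edge $e:u\to w$ from the first side to the second a linear map $\phi_e$, viewed as an $s\times s$ matrix with one block. Assume that some $\det_A\phi$ is nonzero. A \emph{potential} is a lattice at each vertex such that $\phi_eL_u\subset L_w$ for all edges. Its \emph{value} is $\sum_w\deg L_w-\sum_u\deg L_u$. The next two statements are versions of results in \cite{Hi,HIOS}.

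\begin{prop}\label{km}
For $N\ge s$, $\max_A\deg\det_A\phi$ is $N$ times the least value of a potential.
\end{prop}

\begin{proof}
Each potential gives an upper bound. Take one of least value and reduce modulo $t$. If a subspace violates the condition in Theorem~\ref{hall}(2), so does the sum of its projections $S_u$ to the vertices, and its image is a sum of subspaces $S_w$. Replace each lattice by $t^{-1}$ times the preimage of its subspace. This gives a potential of smaller value, which is impossible. So the condition holds, and the upper bound is attained.
\end{proof}

\begin{cor}\label{integral}
Suppose instead that the entries of the $\phi_e$ are Laurent polynomials in variables $z_j$. For $N\ge s$ and general $A$, the Newton polytope of $\det_A\phi$ is $N$ times a lattice polytope independent of $N$.
\end{cor}

\begin{proof}
Substitute $z_j=c_jt^{-\zeta_j}$ with general $c_j\in\C$. The support function at each integer vector $\zeta$ is then $N$ times an integer independent of $N$. A rational polytope whose support function is integral on integer vectors has integral vertices.
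\end{proof}

\subsection{Webs and chains of lattices}\label{chains}

Fix positive integers $r$ and $n<M$, and let $U=\C^r$. Let $\cW(r,n,M)$ be the space of $SL(U)$-invariant linear forms on $\bigwedge^{nr}(U\otimes\C^M)$. Matrices of size $M$ act by precomposition with their transposes. By skew Howe duality this is an irreducible $\mathfrak{gl}_M$-module, whose weight spaces are the spaces of invariant forms on $\bigotimes_i\bigwedge^{d_i}U$. We write $E_i=E_{i,i+1}$, $F_i=E_{i+1,i}$ and $H_i=[E_i,F_i]$.

An $n\times M$ matrix $v$ gives the form $w_v=\bigwedge^{nr}(1\otimes v)$, and $w^+=w_{(I|0)}$ is a highest weight vector. For a word $\bi=(i_1,\dots,i_\ell)$ put
$$v(a)=(I|0)\exp(a_1E_{i_1})\cdots\exp(a_\ell E_{i_\ell}).$$
Then
$$w_{v(a)}=\sum_\bk a^\bk W_\bk,\qquad W_\bk=F_{i_\ell}^{(k_\ell)}\cdots F_{i_1}^{(k_1)}w^+ .$$
Each $W_\bk$ is a planar $SL_r$ web \cite{CKM}. It is a ladder with $M$ wires, whose $j$-th rung joins wires $i_j$ and $i_j+1$ and carries $\bigwedge^{k_j}U$.

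A \emph{chain} is a sequence of lattices
$$\cO^r=Z_0\subset Z_1\subset\dots\subset Z_M=t^{-n}\cO^r,\qquad tZ_i\subset Z_{i-1}.$$
Its \emph{weight} is given by $d_i=\dim Z_i/Z_{i-1}$. The largest chain is $Z_i^+=t^{-\min(i,n)}\cO^r$. Chains of a given weight form a projective variety. If all $d_i\le1$, this variety is a Springer fibre. The partitions $d(Z_0,Z_i)$ then form a standard tableau. The loci with a given tableau are irreducible and equidimensional, and their closures are the components \cite{Sp}.

A \emph{descent} to $Z$ of \emph{type} $\bk$ is a sequence of chains from $Z^+$ to $Z$ whose $j$-th move shrinks member $i_j$ by codimension $k_j\ge 0$. Descents to $Z$ are closed under memberwise sum and intersection, and
$$\deg(L+L')+\deg(L\cap L')=\deg L+\deg L'.$$
As with submodule polytopes \cite{BKT}, this has two consequences. Among the descents maximizing a linear function of the type, there is a smallest and a largest. Also, \emph{each vertex of the convex hull of the types is the type of exactly one descent}. Both statements remain true if some prescribed moves enlarge a member instead of shrinking it.

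\begin{lemma}[\cite{Gi,Na}]\label{chi}
Each chain $Z$ defines a linear form $\chi_Z$ on $\cW(r,n,M)$ with the following properties. The function $Z\mapsto\chi_Z(w^+)$ is the indicator of $Z^+$. The number $\chi_Z(F_i^{(k)}w)$ is the integral of $\chi_{Z'}(w)$, with respect to Euler characteristic, over the chains $Z'$ from which $Z$ arises by shrinking member $i$ by $k$. The same holds for $E_i^{(k)}$ with enlarging.
\end{lemma}

\begin{proof}
We recall the argument. Define $E_i,F_i$ on constructible functions by these integrals. Member $i$ moves between $Z_{i-1}+tZ_{i+1}$ and $Z_{i+1}\cap t^{-1}Z_{i-1}$, whose degrees add to $\deg Z_{i-1}+\deg Z_{i+1}$. Hence $[E_i,F_i]=d_i-d_{i+1}$. Closure under sum and intersection gives $[E_i,F_j]=0$ for $i\neq j$. The operators are nilpotent, so the Serre relations follow. The indicator of $Z^+$ generates an irreducible module with the highest weight of $w^+$.
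\end{proof}

Thus $\chi_Z(W_\bk)$ is the Euler characteristic of the variety of descents of type $\bk$. For generic $Z$ these forms belong to the dual semicanonical basis; see \cite{GLS}.

\subsection{A chart on the Grassmannian}

Let $\xi$ be an $r\times M$ matrix with columns $\xi_i$ and first maximal minor $\Delta$. An \emph{invariant} of $\xi$ is a polynomial in its maximal minors. For the \emph{standard word}
$$(r,\dots,M-1)(r-1,\dots,M-2)\cdots(1,\dots,M-r),$$
the matrix $\xi(b)=(I|0)\prod_j\exp(b_jE_{i_j})$ gives a birational chart on $\Gr(r,M)$. The \emph{support} of a homogeneous invariant $\psi$ is the set of exponents occurring in $\psi(\xi(b))$. We write $\|\psi\|_\beta$ for the maximum of $\beta\cdot\bl$ over this support.

Let $D_{ij}=\xi_i\cdot\partial/\partial\xi_j$. We use the standard Poisson bracket (see \cite{GSV})
$$\{\psi,\psi'\}=\sum_{i<j}\big(D_{ij}\psi\,D_{ji}\psi'-D_{ji}\psi\,D_{ij}\psi'\big).$$

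\begin{lemma}\label{monomial}
Let $-\deg$ be an integer-valued valuation on $\C(b,\Delta^n)$, trivial on $\C$. Suppose that $\deg\{f,g\}\le\deg f+\deg g$ and $\deg D_{ii}f\le\deg f$ for all $f,g$. Then there are an integer vector $\beta$ and an integer $\gamma$ with $\deg\psi=\|\psi\|_\beta+N\gamma$ for every invariant of degree $Nn$ in the minors.
\end{lemma}

\begin{proof}
Put $\partial_j=b_j\,\partial/\partial b_j$ and $\partial_0=\Delta\,\partial/\partial\Delta$. The bracket is the right action of $\mathbf r=\sum_{i<j}E_{ij}\wedge E_{ji}$. On invariants it vanishes at $(I|0)$, and $\operatorname{Ad}(\exp bE_i)\mathbf r=\mathbf r+bE_i\wedge H_i$. Move $\mathbf r$, and then each $H_i$, to the left through the product defining $\xi(b)$. The bracket and the vector field $H_{i_j}$ become
$$\sum_j\partial_j\wedge\Big(\epsilon_j\partial_0-\sum_{k<j}c_{jk}\partial_k\Big)\qquad\text{and}\qquad\epsilon_j\partial_0-\sum_kc_{jk}\partial_k .$$
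Here $j,k\geq 1$, $\epsilon_j=\delta_{i_j,r}$, and $c_{jk}$ is the Cartan integer of $i_j,i_k$. Therefore
\begin{equation}\label{span}
\{\log b_j,\cdot\}+H_{i_j}=2\epsilon_j\partial_0-2\partial_j-2\sum_{k<j}c_{jk}\partial_k,\qquad \sum_iD_{ii}=r\partial_0 .
\end{equation}
By induction, no $\partial_j$ increases $\deg$. Each term of $\psi$, as a polynomial in $b$ and $\Delta$, is a constant linear combination of iterated derivatives of $\psi$. So $\deg\psi$ is the largest degree of a term.
\end{proof}

The next lemma uses the standard Frobenius splitting of the Grassmannian, for which see \cite{KnLS}.

\begin{lemma}\label{root}
Let $\Pi$ be a polytope with an integral vertex $\bl$, and let $d\in\Z^M$ have sum $nr$. Suppose that for two consecutive positive integers $N$ there is a rational invariant $\psi_N$ of multidegree $Nd$ whose support lies in $N\Pi$ and contains $N\bl$. Then there is such an invariant for $N=1$.
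\end{lemma}

\begin{proof}
The bracket and the $D_{ii}$ are regular on $\Gr(r,M)$ and have constant coefficients in the $\partial_j$. By \eqref{span}, a wedge product of them is a nonzero constant times $\bigwedge_{j\ge1}\partial_j$. So $\omega=\bigwedge d\log b_j$ has no zeros. Being logarithmic, it has only simple poles.

Clear denominators and reduce modulo a large prime $p$. Write $p=uN+u'(N+1)$ with $u,u'\ge0$. Then $\Psi=\psi_N^u\psi_{N+1}^{u'}$ has support in $p\Pi$, and the support contains $p\bl$.

Define $\sigma$ by letting $\sigma(f)\omega$ be the image of $f\omega$ under the Cartier operator. It sends $b^{p\mathbf j}$ to $b^{\mathbf j}$, kills the other monomials, and satisfies $\sigma(g^pf)=g\sigma(f)$. The Cartier operator preserves regular forms and forms with simple poles, so $\sigma$ preserves the local ring of every prime divisor. Hence $\Delta^n\sigma(\Psi/\Delta^{pn})$ is a regular section of $\cO(n)$ with the required multidegree and support.

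Such sections are reductions of integer polynomials in the minors. Suppose that over $\Q$ the coefficient at $\bl$ were a linear combination of the coefficients outside $\Pi$, on all invariants of multidegree $d$. This would remain true modulo large $p$, contradicting what we have just found.
\end{proof}

\section{Main Theorem}

Let $V=\C^n$, $U=\C^r$, $m=nr$ and $M=m+1$. Let $R$ and $R^\vee$ be the spaces of multilinear invariants of $m$ vectors, in $V$ and in $U$ respectively. We view them as invariants of $M$ vectors that do not involve the last one. Consider
$$\cD(v,\xi)=\det(v_1\otimes\xi_1,\dots,v_m\otimes\xi_m)\in R\otimes R^\vee .$$
The form $\cD(v,\cdot)$ is a weight component of $w_v$. These components span $R^\vee$ by irreducibility, and the same holds with the roles exchanged. So $\cD$ makes $R$ and $R^\vee$ dual to each other. This is the duality of Fraser, Lam and Le \cite{FLL}.

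Use the standard words for $\Gr(n,M)$ and $\Gr(r,M)$, and expand
$$\cD(v(a),\cdot)=\sum a^\bk W^\vee_\bk,\qquad \cD(\cdot,\xi(b))=\sum b^\bl W_\bl .$$
Up to sign, the $W^\vee_\bk$ are ladder webs for $SL_r$ and the $W_\bl$ are ladder webs for $SL_n$. The pairing of $\psi\in R^\vee$ with $W_\bl$ is the coefficient of $b^\bl$ in $\psi(\xi(b))$, and symmetrically.

Let $Q$ be the Newton polytope of $\cD(v(a),\xi(b))$, and put
$$h(\alpha,\beta)=\max_{(\bk,\bl)\in Q}\ \alpha\cdot\bk+\beta\cdot\bl .$$
Every $\beta$ gives a bound $\|W_\bl\|_\alpha\le h(\alpha,\beta)-\beta\cdot\bl$. Given an integer vector $\alpha$ and an integer $c$, call $\bl$ \emph{short} if this bound is at most $c$ for some integer vector $\beta$.

We also need matrix-valued parameters. For $N\times N$ matrices $A_j$, let
$$v(aA)=((I|0)\otimes1)\prod_j\exp(a_jE_{i_j}\otimes A_j).$$
Its columns form $M$ \emph{blocks} of size $N$. Let $\cD_A(a,\xi)$ be the determinant of its first $Nm$ columns, after tensoring those in block $i$ with $\xi_i$.

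\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item The space $R_{\le c}=\{f\in R:\|f\|_\alpha\le c\}$ is spanned by the webs $W_\bl$ with $\bl$ short.
\item For all large $N$ and all $A$, the Newton polytope of $\cD_A(a,\xi(b))$ lies in $NQ$. The same holds with the roles of $v$ and $\xi$ exchanged.
\end{enumerate}
\end{theorem}

Part (1) says that every upper bound on a degree has witnesses. Part (2) will let Proposition~\ref{km} turn the witnesses into lattices.

Here is the plan. The filtration of $R$ is dual to a filtration of $R^\vee$, which extends to a ring of functions of $\xi$. We show that the associated graded ring is reduced, so that the filtration is defined by valuations. Lemma~\ref{monomial} then identifies these valuations with vectors $\beta$.

\subsection{Optimal descents}

In this subsection the parameters and the word of Section~\ref{chains} are arbitrary.

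\begin{prop}\label{distinct}
Let $Z,Z'$ be generic points of different components of the variety of chains of a given weight. Let $\alpha$ be a real vector with $\Q$-independent entries. Then the descents to $Z$ and to $Z'$ maximizing $\alpha\cdot\bk$ have different types.
\end{prop}

\begin{proof}
Suppose the types agree. The word is a subword of $(1,\dots,M-1)^q$ for some $q$. Giving the extra letters very negative weights, we may assume it is this word. Record the chain $Y_{p,\bullet}$ reached after $p$ passes. A descent to $Z$ is then an array with first row $Y_{0,\bullet}=Z^+$, last row $Y_{q,\bullet}=Z$, constant columns $0$ and $M$, and
\begin{equation}\label{array}
Y_{p,i}\subset Y_{p,i+1},\qquad tY_{p,i}\subset Y_{p+1,i-1},\qquad Y_{p,i}\subset Y_{p-1,i}.
\end{equation}
Up to a constant, $\alpha\cdot\bk$ is a sum $\theta(Y)=\sum\theta_{p,i}\deg Y_{p,i}$ over the interior entries.

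\begin{claim}\label{wall}
For any real $\theta$, if the smallest $\theta$-optimal descents to $Z$ and $Z'$ have the same type, then so do the largest.
\end{claim}

Grant this for now. Add $s$ to every coefficient of $\theta$, and let $s$ increase from $0$. The optimal descents change at finitely many values of $s$, where they jump from the smallest optimal descent to the largest. So the largest of all descents to $Z$ and to $Z'$ have the same type.

The largest descent is found by reading the word backwards and enlarging each $Z_i$ to $Z_{i+1}\cap t^{-1}Z_{i-1}$. The chains for which this process has a given type and ends at $Z^+$ form an irreducible set, by induction on the word. Indeed, this set is a Grassmann bundle over the open part of the previous set where $Z_i=Z_{i+1}\cap t^{-1}Z_{i-1}$, because there $Z_i/(Z_{i-1}+tZ_{i+1})$ has constant dimension $d_i-d_{i+1}$. Thus $Z$ and $Z'$ lie in a common component, a contradiction.
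\end{proof}

\begin{proof}[Proof of Claim~\ref{wall}]
We compare two vector bundles with equal Chern classes. The idea is borrowed from Mukai's argument for connectedness of moduli of sheaves; see \cite{KaLS}.

\emph{Modules.} A \emph{module} is a finite-dimensional space $P$ graded by the pairs $(p,i)$ with $0<p\le q$ and $0<i<M$, with operators $\sx,\sy,\sz$ of degrees $(0,1),(1,-1),(-1,0)$. These must commute, except that $[\sy,\sz]$ need not vanish on the last row. A descent gives the module $Z^+/Y=(Z_i^+/Y_{p,i})$, with operators induced by \eqref{array}.

A module is \emph{inner} if its last row is zero, and then we put $\theta(P)=\sum\theta_{p,i}\dim P_{p,i}$. Call a module \emph{nonpositive} if $\theta\le0$ on its inner submodules. Inner submodules of $Z^+/Y$ correspond to descents to the same chain that contain $Y$. So $Z^+/Y$ is nonpositive when $Y$ is optimal.

A \emph{frame} of $P$ is a family of linear maps $Z_i^+\to P_{q,i}$, for $0\le i\le M$, taking the inclusions to $\sx$ and the maps $t:Z^+_{i+1}\to Z^+_i$ to $\sy\sz$. Since $\sx$ and $\sy\sz$ commute and are nilpotent, a frame is freely determined by the images of an $\cO$-basis of $Z_n^+$. Composing with powers of $\sz$ gives maps $Z_i^+\to P_{p,i}$ that respect all three operators. Their kernels form a descent.

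\emph{A vanishing statement.} For modules $P,P'$ let $C^\bullet(P,P')$ be the following truncated Koszul complex of linear maps $P\to P'$, with differentials given by commutators.
\begin{itemize}
\item $C^0$ consists of maps of degree zero.
\item $C^1$ consists of triples of maps with the degrees of $\sx,\sy,\sz$.
\item $C^2$ consists of triples with the opposite degrees, with the last row of the first map omitted.
\item $C^3$ consists of maps of degree zero, with the last row omitted.
\end{itemize}
If $P$ is nonpositive and $P'=Z^+/Y'$ for a smallest optimal descent $Y'$, then
\begin{equation}\label{vanish}
H^2(P,P')=H^3(P,P')=0 .
\end{equation}
To prove this, dualize using traces. The dual of $H^3$ consists of module maps $P'\to P$ that vanish on the last row. These are zero because that row generates $P'$.

A cocycle $\eta$ in the dual of $C^2$ defines an extension $0\to P\to\tilde P\to P'\to0$ in which $\sx$ and $\sy\sz$ are block diagonal on the last row. So the frame of $P'$ is also a frame of $\tilde P$. Its kernel is a descent $Y''\subset Y'$ to the same chain, and $Y'/Y''$ embeds in $P$. Thus $Y''$ is optimal, so $Y''=Y'$. The image of $Z^+$ therefore splits the extension, and agrees with $P'$ on the last row. Hence $\eta$ is a coboundary, proving \eqref{vanish}.

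\emph{Two bundles.} Let $Y^-\subset Y^+$ be the smallest and largest optimal descents to $Z$. Put $P=Z^+/Y^-$ and $B_0=Y^+/Y^-$, and define $P'$ from $Z'$ in the same way. By hypothesis we may identify $P$ and $P'$ as graded spaces. By symmetry it suffices to find a submodule of $P'$ with the graded dimension of $B_0$.

Let $\cM$ be the moduli space of pairs $(B,\phi)$ of the following kind. The module $B$ is nonpositive, with the graded dimension of $B_0$. The map $\phi:B\to P$ is graded and linear, and its kernel contains no nonzero submodule with $\theta=0$. This is a moduli space of stable representations in the sense of \cite{Ki}: add a one-dimensional sink to record $\phi$, and use the weight $\theta+\varepsilon\dim$ on $B$ for small $\varepsilon>0$. There are no strictly semistable points, and all the representations are nilpotent. So $\cM$ is projective and has a universal family.

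By \eqref{vanish}, the cocycles in $C^1(B,P)$ form a vector bundle on $\cM$ of class $C^1-C^2+C^3$. Let $\rho$ be its rank. The coboundary of $\phi$ is a section, which vanishes exactly when $\phi$ is a module map. In that case $\theta(\ker\phi)\ge0$, so $\phi$ is injective. The only zero is therefore the point $z$ given by $B_0\subset P$. Likewise $P'$ gives a bundle of the same class, with a section whose zeros are the submodules we seek.

We show below that $\dim_z\cM\ge\rho$. As the zero is isolated, some component through $z$ then has dimension exactly $\rho$, and the top Chern class has positive degree on it \cite[\S14.1]{Fu}. So the section for $P'$ also has a zero, as required.

\emph{The dimension bound.} Let $\mathcal P$ be the variety of module structures on the graded space $P$. By the Jacobi identity, its equations take values in $\ker(C^2\to C^3)$. By \eqref{vanish} for $(P,P)$, this kernel is a vector bundle near $P$ and the equations are transverse. So $\mathcal P$ is smooth at $P$, and its tangent space consists of the cocycles in $C^1(P,P)$.

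Since $H^2(P/B_0,P)=0$, these cocycles surject onto the cocycles in $C^1(B_0,P)$. The structures for which the fixed map $B_0\to P$ remains a module map therefore have codimension at least $\rho$ at $P$.

Keep fixed the images of the basis of $Z_n^+$. Every nearby structure is then the quotient by a descent, of the type of $Y^-$, to a chain near $Z$. Since $Z$ is generic, that chain has the same set of types as $Z$. So every nearby structure is nonpositive and has a submodule with the dimension of $B_0$.

Thus the incidence variety in $\mathcal P\times\cM$ maps properly onto a neighbourhood of $P$, with fibre $\{z\}$ over $P$. Its dimension at $(P,z)$ is at least $\dim_P\mathcal P$. Its fibre over $z$ has dimension at most $\dim_P\mathcal P-\rho$ there. Hence $\dim_z\cM\ge\rho$.
\end{proof}

\begin{cor}\label{indep}
Let $\chi=\sum c_Z\chi_Z$, where the $Z$ are generic points of distinct components and all $c_Z\ne0$. Let $\alpha$ be an integer vector. If one of these $Z$ has a descent with $\alpha\cdot\bk\ge c$, then $\chi(W_\bk)\ne0$ for some $\bk$ with $\alpha\cdot\bk\ge c$.
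\end{cor}

\begin{proof}
Perturb $\alpha$ slightly, and take the best type among the descents to all the $Z$. It occurs for exactly one $Z$, and for exactly one descent.
\end{proof}

\subsection{A filtered ring}\label{ring}

We return to the setting of Theorem~\ref{main}. Let $\tilde\Lambda^N_\bk\subset\cW(r,Nn,NM)$ be the span, over all $A$, of the coefficients of $a^\bk$ in $w_{v(aA)}$. Block diagonal matrices can be moved through $v(aA)$ by changing $A$. So this space is stable under $\mathfrak l=\mathfrak{gl}_N^M$, as is its analogue for each initial part of the word. It is therefore spanned by the vectors obtained from $w^+$ by applying $k_1$ factors $F_{Ni_1}$, then $k_2$ factors $F_{Ni_2}$, and so on, with elements of $\mathfrak l$ inserted anywhere.

For a set $I$ of $Nm$ indices, let $\res_Iw$ be the invariant of $\xi$ obtained by evaluating $w$ on $\bigwedge_{j\in I}\xi_{\mathrm{block}(j)}\otimes e_j$. Put
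$$\Lambda^N_\bk=\sum_I\res_I\tilde\Lambda^N_\bk,\qquad\Lambda^N_{\ge c}=\sum_{\alpha\cdot\bk\ge c}\Lambda^N_\bk,\qquad\cR=\bigoplus_{N\ge0,\ c\in\Z}t^{-c}\Lambda^N_{\ge c}.$$
The vector $\bk$ determines the multidegree $(d_i)$. By $\mathfrak l$-stability, it is enough to use the set $I$ consisting of the first $d_i$ indices of each block. Note that $R^\vee\cap\Lambda^1_{\ge c+1}$ is the annihilator of $R_{\le c}$.

We next write these functions as determinants of block matrices. Draw the wires of the ladder horizontally, numbered upwards and directed leftwards. The rungs occur in order from left to right, and the $j$-th is directed from wire $i_j+1$ to wire $i_j$. The left ends of the first $n$ wires are sinks. Split every other node $u$ into an entrance $u'$ and an exit $u''$, and count the sinks as entrances. Put a copy of $U$ at every entrance and exit.

Use the map $-1$ from $u''$ to $u'$. For an edge $u\to w$, map $u''$ to $w'$ by $1$ on a wire and by $a_j$ on the $j$-th rung. Finally, add $m$ one-dimensional sources, the $i$-th mapping by $\xi_i$ to the right end of wire $i$. We call this the \emph{ladder matrix} $\phi$.

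The edges other than rungs form a forest. So for general $A$, changes of basis make their matrices $A_e$ the identity. Eliminating the split nodes then shows that $\det_A\phi$ is a nonzero constant times a determinant $\cD_{A'}(a,\xi)$.

If instead we join every source to every wire $i$ by $\xi_i$, the Cauchy--Binet formula shows that the $\det_A\phi$ span $\bigoplus a^\bk\Lambda^N_\bk$. Substitute $a_j=t^{-\alpha_j}$. By Theorem~\ref{hall}(1), \emph{$\cR$ is a finitely generated domain over $\C[t]$}.

To study $\cR/t\cR$, fix $N$ and a set $I$ as above. Consider chains and forms whose weight is the indicator of $I$. The \emph{shape} of a chain is the sequence $d(Z_0,Z_{Ni})$, for $1\le i\le M$. The shape of a monomial in $\xi$ is the sequence of partial sums of the exponent vectors of $\xi_1,\dots,\xi_M$. We order shapes lexicographically, so that leading shapes of invariants add under multiplication. Call a chain \emph{straight} if each $Z_{Ni}/Z_{N(i-1)}$ is a cyclic $\cO$-module. Equivalently, $tZ_{j+1}\not\subset Z_{j-1}$ whenever $j,j+1\in I$ lie in one block.

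\begin{lemma}\label{lead}
If $Z$ is straight, then $\chi_Z$ factors through $\res_I$, and it is nonzero on every invariant whose leading shape is the shape of $Z$. Every leading shape is the shape of a straight chain that is generic in a component.
\end{lemma}

\begin{proof}
The kernel of $\res_I$ is spanned by forms alternating in two adjacent arguments $j,j+1$ of a block. Such a form is $F_jw$, where $w$ has weights $2,0$ at $j,j+1$. It is killed by $\chi_Z$ unless $tZ_{j+1}\subset Z_{j-1}$. This proves the factorization.

For the word $(1,\dots,NM-1)^{Nn}$, the smallest descent to any chain $Z$ is $Y_{p,j}=Z_j+t^{-e}Z_0$ with $e=\min(j,Nn-p)$. Its degrees are $\sum_s\max(\mu_s,e)$, where $\mu=d(Z_0,Z_j)$. So its type depends only on the tableau $T$ of $Z$. Let $W_T$ be the web of this type. Then $\chi_Z(W_T)=1$ if $Z$ has tableau $T$. Also $\chi_Z(W_T)=0$ unless every $d(Z_0,Z_j)$ is dominated by the $j$-th partition of $T$. By triangularity and a dimension count, the $W_T$ are a basis of the weight space.

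Suppose $Z$ is fixed by the diagonal torus of $GL_r$. Then $\chi_Z$ is, up to sign, evaluation on the basis vectors of $U$ indicated by the steps of $Z$. This follows from Lemma~\ref{chi} by computing each Euler characteristic on fixed points. There are two consequences. First, no monomial of $\res_IW_T$ has larger shape than $T$. Second, expand the polarization of an invariant $\psi$ in the $W_T$, and take the largest $T$ that occurs, comparing shapes first and whole tableaux lexicographically next. Evaluation on the basis vectors indicated by $T$ shows that the shape of $T$ occurs in $\psi$.

Now let $Z$ be straight, with tableau $T$. By the second consequence, $\chi_Z$ kills all invariants of smaller leading shape. It does not kill $\res_IW_T$, whose leading shape must then be that of $Z$. Any invariant with this leading shape is a nonzero multiple of $\res_IW_T$ plus an invariant of smaller leading shape. So $\chi_Z$ does not kill it.

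By standard monomial theory, the leading shapes are the semistandard tableaux. Given one, number each horizontal strip from left to right, and take $Z$ generic with the resulting standard tableau. Suppose $tZ_{j+1}\subset Z_{j-1}$ within a block. Choose a basis adapted to $Z_0,Z_{j-1},Z_{j+1}$. One of the two intermediate coordinate lattices adds box $j+1$ before box $j$, and so is strictly farther from $Z_0$ than $Z_j$ is. But $Z_j$ moves to it along a projective line, which lies in the component of $Z$. This contradicts semicontinuity of distance. So $Z$ is straight.
\end{proof}

\begin{prop}\label{reduced}
The ring $\cR/t\cR=\bigoplus\Lambda^N_{\ge c}/\Lambda^N_{\ge c+1}$ is reduced.
\end{prop}

\begin{proof}
Define \emph{coarse} chains and descents, with $M$ steps and the standard word, by replacing $t$ with $t^N$ in the definitions. For a chain $Z$ with $NM$ steps, let $G(Z)$ be the maximum of $\alpha\cdot\bk$ over coarse descents to $(Z_{Ni})$. The operators in $\mathfrak l$ do not move these members. So $\chi_Z$ kills $\tilde\Lambda^N_\bk$ when $\alpha\cdot\bk>G(Z)$.

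Conversely, every coarse descent refines to a descent to $Z$. Refine each coarse chain $\bar Z$ by the lattices $\bar Z_i\cap t^{-e}\bar Z_{i-1}$. This is its largest refinement, and it is monotone in $\bar Z$. One can pass from a chain to any smaller chain one member at a time, since inclusion and $t$ act as commuting nilpotent operators on the quotient. So we obtain a descent for a longer word, in which each letter $i_j$ is replaced by many repetitions of the list consisting of $Ni_j$ and all letters not divisible by $N$. Give these copies of $Ni_j$ weight $\alpha_j$, and the other letters weight $0$.

Fix a multidegree, and choose a generic straight chain $Z_T$ for each leading shape $T$. By Lemma~\ref{lead}, the leading shapes of $\Lambda^N_{\ge c}$ lie in
\begin{equation}\label{shapes}
\{T:G(Z_T)\ge c\}.
\end{equation}
By Corollary~\ref{indep} for the longer word, the corresponding forms $\chi_{Z_T}$ are independent on $\Lambda^N_{\ge c}$. Counting dimensions, \eqref{shapes} is exactly the set of leading shapes.

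Suppose that $\psi\in\Lambda^N_{\ge c}\setminus\Lambda^N_{\ge c+1}$ is multihomogeneous and that $\psi^q\in\Lambda^{qN}_{\ge qc+1}$. Choose $\psi$ in its coset with smallest leading shape $T$. Extend scalars in $Z_T$ to $\C[[\tau]]$, where $\tau^q=t$, and divide each nontrivial step into $q$ unit steps. This gives a straight chain $Z'$ of shape $qT$, with blocks of size $qN$. Lemma~\ref{lead} gives $\chi_{Z'}(\psi^q)\neq0$, so $G(Z')>qc$.

The largest optimal coarse descent to $Z'$ is Galois invariant. It is therefore $\bigoplus_{e=0}^{q-1}\tau^eY^{(e)}$, where the $Y^{(e)}$ are coarse descents to $Z_T$ whose types add up to its type. Hence $G(Z_T)>c$. By \eqref{shapes}, an element of $\Lambda^N_{\ge c+1}$ cancels the leading term of $\psi$, a contradiction.
\end{proof}

\begin{prop}\label{poisson}
The ring $\cR$ is closed under the Poisson bracket, with $t$ treated as a constant.
\end{prop}

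\begin{proof}
Take $w\in\tilde\Lambda^N_\bk$ and $w'\in\tilde\Lambda^{N'}_{\bk'}$. Merge corresponding blocks, so that $w\otimes w'$ has blocks of size $N+N'$. Let $e^i_{ss'}$ be the action on block $i$ of a matrix unit of $\mathfrak{gl}(U)$, and put
$$\Omega_{ij}=\sum_{s,s'}e^i_{ss'}\otimes e^j_{s's},\qquad\Omega=\sum_{i,j}\operatorname{sgn}(i-j)\,\Omega_{ij}.$$
Directly from the definition of the bracket,
$$\{\res_Iw,\res_{I'}w'\}=\pm\res_{I\sqcup I'}\Omega(w\otimes w').$$
We may assume that $w\otimes w'$ is obtained from $w^+\otimes w^+$ by operators $u=F_i\otimes A$, each acting on one factor, in the order of the word. Such a $u$ commutes with $e^j$ for $j\ne i,i+1$, and with $e^i+e^{i+1}$. Hence
$$[\Omega,u]=\pm[\Omega_{i+1,i+1}-\Omega_{ii},u].$$
The operator $\Omega_{ii}$ acts on one merged block and commutes with $GL(U)$. By skew Howe duality it comes from the enveloping algebra of $\mathfrak{gl}_{N+N'}$ for that block. Finally, $\Omega$ acts on $w^+\otimes w^+$ by a scalar. Commuting $\Omega$ past all the operators $u$ shows that $\Omega(w\otimes w')\in\tilde\Lambda^{N+N'}_{\bk+\bk'}$.
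\end{proof}

\subsection{Finding the witness}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{integral}, for large $N$ and general $A$ the Newton polytope of $\cD_A(a,\xi(b))$ is $NQ'$ for a lattice polytope $Q'$. Taking identity matrices shows that $Q\subset Q'$. Let $h'$ be the support function of $Q'$. We first prove:
\begin{equation}\label{witness}
\text{if }\psi\in R^\vee\setminus\Lambda^1_{\ge c+1},\text{ then }h'(\alpha,\beta)\le c+\|\psi\|_\beta\text{ for some integral }\beta .
\end{equation}

Decreasing $c$, we may assume that $\psi\in\Lambda^1_{\ge c}$. By Proposition~\ref{reduced}, some prime $\mathfrak p$ minimal over $t\cR$ does not contain $t^{-c}\psi$, and $\cR_{\mathfrak p}$ is a discrete valuation ring with uniformizer $t$. It is closed under the bracket and under the $D_{ii}$. Every nonzero element of its fraction field is a unit times a power of $t$. So its degree function satisfies the inequalities of Lemma~\ref{monomial}.

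This fraction field is $\C(t,b,\Delta^n)$, and here we use that $M=m+1$. The spaces $\Lambda^1_\bk$ span all multilinear invariants of any $m$ of the $M$ vectors. The ratio of two minors differing in one index is a ratio of two such invariants.

Lemma~\ref{monomial} now gives $\beta$ and $\gamma$. Since $t^{-c}\psi$ is a unit, $c+\|\psi\|_\beta+\gamma=0$. Since $\cD_A(t^{-\alpha},\xi)$ has all its terms in $\cR$, we have $h'(\alpha,\beta)+\gamma\le0$. This proves \eqref{witness}.

For (1), let $\psi\in R^\vee$ be nonzero on $R_{\le c}$. Take $\beta$ from \eqref{witness}, and take $\bl$ in the support of $\psi$ with $\beta\cdot\bl=\|\psi\|_\beta$. Then $\bl$ is short, because $h\le h'$, and $\psi$ is nonzero on $W_\bl$. So the short webs span $R_{\le c}$.

For (2), let $(\bk,\bl)$ be a vertex of $Q'$, and put $\Pi=\{\bl':(\bk,\bl')\in Q'\}$. Apply Lemma~\ref{root} to the coefficients of $a^{N\bk}$ in $\cD_A$, for suitable integer matrices $A$. We obtain $\psi\in R^\vee$ whose support lies in $\Pi$ and contains $\bl$. Choose an integer vector $(\alpha,\beta_0)$ that is maximized on $Q'$ only at $(\bk,\bl)$.

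For all $\beta$ we have $\alpha\cdot\bk+\|\psi\|_\beta\le h'(\alpha,\beta)$. So $\psi\in\Lambda^1_{\ge\alpha\cdot\bk}$ by \eqref{witness}. Thus $\bl$ is in the support of some $W^\vee_{\bk'}$ with $\alpha\cdot\bk'\ge\alpha\cdot\bk$. Then $(\bk',\bl)\in Q\subset Q'$, which forces $\bk'=\bk$. Hence $Q'=Q$. The other half of (2) follows by exchanging $n$ and $r$.
\end{proof}

\section{Buildings and Laminations}

\subsection{Polygons in the affine building}

The vertices of the building of $PGL_n$ are the lattices in $\cK^n$ up to scale. The distance $d(p,q)$ is defined up to adding a constant to its entries. Two vertices are adjacent when it equals some $\omega_j=(1^j,0^{n-j})$. Weights and coweights are paired by
$$\langle\lambda,\mu\rangle=\sum\lambda_s\mu_s-\tfrac1n\sum\lambda_s\sum\mu_s .$$

Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a list of dominant coweights, written as partitions. Let $\Pol(\lambda)$ be the variety of polygons $y_0,\dots,y_k$ with $y_0=y_k=[\cO^n]$ and $d(y_{i-1},y_i)=\lambda_i$. Its dimension is at most $\langle\sum\omega_j,\sum\lambda_i\rangle$. By a \emph{lamination} on the disc with $k$ marked points we mean a component of this dimension, for some $\lambda$. Goncharov and Shen \cite{GS} identify these components with the positive integral tropical points of the space of $k$ principal flags. The corresponding polygons are the positive configurations studied in \cite{Le1}.

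\subsection{Invariants and their tropicalizations}

Let $\Inv(\lambda)$ be the space of $SL_n$-invariant forms on $\bigotimes V_{\lambda_i}$. These are the homogeneous functions on configurations of $k$ principal flags. By geometric Satake, the laminations $\by\subset\Pol(\lambda)$ give a basis $b_\by$ of $\Inv(\lambda)$. This is the canonical basis of \cite{GS}, called the Satake basis in \cite{FKK}. We use two of its properties.

\emph{Support} \cite[Theorem 1.3]{FKK}. Suppose $b_\by$ occurs in a planar web with minuscule labels. Then each $y\in\by$ extends to a map from the faces of the web to the building, in which the distance across each edge is its label. For a ladder, such a map is a descent.

\emph{Subdivision.} Let $m=\sum|\lambda_i|$. Forgetting intermediate vertices sends a polygon with $m$ sides $\omega_1$ to a polygon in some $\Pol(\mu)$, with $|\mu_i|=|\lambda_i|$. The fibres are products of Springer fibres. Let $H_\mu$ be their top homology. The decomposition theorem for the semismall convolution map \cite{MV} gives the isotypic decomposition
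\begin{equation}\label{isotypic}
R=\bigoplus_\mu\Inv(\mu)\otimes H_\mu .
\end{equation}
Laminations $\tilde\by$ with sides $\omega_1$ correspond to pairs consisting of a lamination $\by\subset\Pol(\mu)$ and a component $C$ of the fibre. Up to scale, $b_{\tilde\by}$ equals $b_\by\otimes[C]$ modulo the summands with smaller $\mu$ in dominance order.

We tropicalize as in \cite[\S5.1]{Le}. A lattice $x_i$ gives a lattice $V_{\lambda_i}(x_i)$. For $f\in\Inv(\lambda)$ put
$$f^t(x_1,\dots,x_k)=\max_{w_i\in V_{\lambda_i}(x_i)}\deg f(w_1,\dots,w_k)-\sum_i\frac{|\lambda_i|}n\deg x_i .$$
For a lamination $\bx$, let $f^t(\bx)$ be the maximum over $x\in\bx$. It is attained on a dense open set, which contains the generic points if $f$ has rational coefficients. The \emph{intersection pairing} is
$$\mathcal I(\by,\bx)=b_\by^t(\bx).$$

The next lemma connects this with Section 3.

\begin{lemma}\label{positive}
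Let $\bx$ be a lamination. Select $M$ of its vertices $x_1,\dots,x_M$ in order, with repetitions allowed, and represent them by lattices of fixed degrees. There are an integer vector $\alpha$ and an integer $\gamma$ such that
$$\max\{\deg F(v_1,\dots,v_M):x\in\bx,\ v_i\in x_i\}=\|F\|_\alpha+N\gamma$$
for every invariant $F$ of degree $Nr$ in the $n\times n$ minors.
\end{lemma}

\begin{proof}
After subdivision, $\bx$ is the component of a Springer fibre given by a tableau. Let $B$ be the lower triangular group. Let $\tau_j$ be diagonal, with entry $t^{-1}$ in the row of box $j$ and $1$ elsewhere. Consider the chains
$$L_j=u_1\tau_1\cdots u_j\tau_j\,\cO^n,\qquad u_j\in B(\cO).$$
They have the given tableau, since conjugation by $\tau_1\cdots\tau_j$ maps $B(\cO)$ into itself. Conversely, apply a general element of $GL_n(\C)$ to a chain with this tableau. The Iwasawa coordinates of its members become their distances from $\cO^n$, so it takes the form above. We may therefore maximize over these chains.

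Allow scalar $\tau_j$ to account for repetitions and scalings. Add vectors on which $F$ does not depend, so that there is one vector $v_j$ in each $L_j$. The parameter space is irreducible, so the maximum $\|F\|$ is minus a valuation. We check the inequalities of Lemma~\ref{monomial} on homogeneous invariants. They pass to fractions by the Leibniz rule.

Scale $F$ and $F'$ by powers of $t$ so that $\|F\|=\|F'\|=0$. Put
$$J_j=v_j\otimes\partial F/\partial v_j\in\End\cK^n,\qquad S_j=\sum_{i\ge j}J_i,$$
and define $J_j',S_j'$ from $F'$. The derivative of $F$ along a family of allowed choices is integral. Varying $v_j$ gives $J_j\in\End L_j$, since $\End L_j$ is self-dual under the trace form. In particular $D_{jj}F=\tr J_j$ is integral.

We may also apply $1+\varepsilon A$ to all $L_i$ and $v_i$ with $i\ge j$, provided that $A$ is lower triangular and preserves $L_{j-1}$ or $L_j$. So $\tr(S_jA)$ and $\tr(S'_jA)$ are integral for such $A$. The basis $u_1\tau_1\cdots\tau_{j-1}u_j$ is triangular and adapted to both lattices. Splitting the entries of $S_j$ in this basis gives
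$$S_j=P_j+T_j,\qquad P_j\in\End L_{j-1}\cap\End L_j,$$
with $T_j$ strictly lower triangular. By invariance $S_1$ is scalar, so $T_1=0$. Summation by parts gives
$$\sum_j\tr(S_jJ_j')=\sum_j\tr(P_jJ_j')+\sum_j\tr\big((T_{j+1}-T_j)S'_{j+1}\big).$$
Every term is integral, because $T_{j+1}-T_j=P_j-P_{j+1}-J_j$ is triangular and preserves $L_j$. The antisymmetrization of the left side in $F,F'$ is $\{F,F'\}$.
\end{proof}

\subsection{Metric interpretation of the pairing}

Number the marked points of the disc $1,\dots,k$ counterclockwise.

\begin{definition}
A \emph{network} for polygons $x,y$ is a finite graph embedded in the disc, meeting the boundary exactly in vertices at the marked points, with the following labels. Each vertex $u$ carries a vertex $X(u)$ of the building, and $X(i)=x_i$. Each face $F$ carries a vertex $Y(F)$ of the building, and the face along the arc from $i$ to $i+1$ carries $y_i$. The \emph{length} of the network is
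$$\sum_e\big\langle d(Y(\mathrm{right}\ e),Y(\mathrm{left}\ e)),\ d(X(\mathrm{tail}\ e),X(\mathrm{head}\ e))\big\rangle .$$
\end{definition}

Reversing an edge dualizes both distances, so the length does not depend on orientations. When $y$ is a triangle with sides $\omega_i,\omega_j,\omega_k$, the tripods of Theorem~\ref{le} are networks.

\begin{theorem}\label{metric}
Let $\bx,\by$ be any two laminations on the disc with $k$ marked points. For all $x\in\bx$ and $y\in\by$ there is a network of length at most $\mathcal I(\by,\bx)$. If $x$ and $y$ are generic, then
$$\mathcal I(\by,\bx)=\text{the least length of a network for }x,y .$$
Moreover, for any $f=\sum c_\by b_\by$ in $\Inv(\lambda)$, the value $f^t(\bx)$ is the largest of these least lengths among the $\by$ with $c_\by\ne0$.
\end{theorem}

\begin{proof}
First let $\by$ have $m=nr$ sides $\omega_1$, and let $x_1,\dots,x_m$ be any selection of vertices of $x$ in order. Polygons in $\by$ are chains in $\cK^n$ of weight $(1^m,0)$. Put $x_M=x_m$. By Lemma~\ref{positive},
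$$f^t(\bx)=\|f\|_\alpha+\gamma_0\quad(f\in R),\qquad\gamma_0=\gamma-\tfrac1n\sum_{i\le m}\deg x_i .$$
Let $\mathcal Y_c$ be the set of laminations whose generic point has a descent of short type. Having a descent of a given type is a closed condition, so all their points have one.

\emph{Step 1: $R_{\le c}$ is spanned by the $b_\by$ with $\by\in\mathcal Y_c$.} It is contained in their span, by Theorem~\ref{main}(1) and the support property. Now take a nontrivial combination of the forms $\chi_y$, with one generic $y$ from each $\by\in\mathcal Y_c$. One of the $y$ involved has a descent of short type $\bl$, with witness $\beta$. By Corollary~\ref{indep}, the combination is nonzero on some $W_{\bl'}$ with $\beta\cdot\bl'\ge\beta\cdot\bl$. This $\bl'$ is short too. So $\dim R_{\le c}\ge|\mathcal Y_c|$, and equality follows.

\emph{Step 2: a descent of short type gives a network of length at most $c+\gamma_0$.} Let $\bl$ be the type and $\beta$ its witness. Form the ladder matrix of Section~\ref{ring} with the roles of $v$ and $\xi$ exchanged, using $\cK^n$ on the wires and $t^{-\beta_j}$ on the rungs. Join source $i$ to wire $i$ by $n$ edges, carrying a basis of $x_i$ with Laurent polynomial entries.

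Multiply these basis vectors by new variables, and apply Corollary~\ref{integral} to those variables and $t$. At a vertex of the resulting lattice polytope, the exponents at each source are nonnegative integers with sum $1$. So the largest degree of $\det_A\phi$ is attained using a single basis vector at each source. By Theorem~\ref{main}(2) and Lemma~\ref{positive}, it is at most $N(h(\alpha,\beta)+\gamma)$. Proposition~\ref{km} gives a potential $(L_u)$ of value at most $h(\alpha,\beta)+\gamma$.

The ladder with its split nodes is planar. Label its sources by the $x_i$, its other vertices by the potential, and its faces by the descent. Each edge then has a weight $\omega_l$, and the numbers $l$ form a flow. Let $c_i$ be the degree of the potential at source $i$, and put $\beta_e=0$ on wires. The inclusions defining a potential bound the lengths of the edges as follows:
$$\begin{array}{ll}
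\text{from an exit $u''$ to the next entrance $w'$:}&-l\beta_e+\frac ln(\deg L_{w'}-\deg L_{u''}),\\[3pt]
\text{between $u'$ and $u''$:}&(1-\frac ln)(\deg L_{u'}-\deg L_{u''}),\\[3pt]
\text{from source $i$ to $w'$:}&-c_i+\frac1n(\deg L_{w'}-\deg x_i).
\end{array}$$
The flow is conserved at each node and equals $n$ at each sink. So these bounds add up to the value of the potential minus $\beta\cdot\bl+\frac1n\sum\deg x_i$. This is at most $c+\gamma_0$.

\emph{Step 3: for generic $x,y$, a network of length $\ell$ gives $b^t_\by(\bx)\le\ell$.} We turn the network into a sequence of chains in which every step has a \emph{position} in the building. Two operations are allowed.
\begin{itemize}
\item Move a step of dimension $j$ from position $p$ to $p'$, at cost $\langle\omega_j,d(p,p')\rangle$.
\item Shrink or enlarge a member whose two adjacent steps have the same position, at no cost.
\end{itemize}

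Steps of dimension $0$ or $n$ are \emph{idle}. They change position for free, and can pass any other step by the second operation. Suppose $q,q',q''$ lie in a simplex and $q\subset q''\subset t^{-1}q$. Then $q'$ has a representative between $q$ and $q''$, or between $q''$ and $t^{-1}q$. So with one idle step we can replace $q\to q''$ by $q\to q'\to q''$, or do the reverse. The building is simply connected. Hence, given enough idle steps, we can exchange any two edge paths with the same endpoints at a common position for free.

Sweep the disc by loops based on the arc from $k$ to $1$, growing from the trivial loop to the boundary. Subdivide the edges so that they are transverse to the sweep. Giving the new vertices on an edge the label of one endpoint keeps the length unchanged. Represent an edge of weight $\sum_s\omega_{j_s}$ by a path with steps $\omega_{j_s}$ between the labels of its two faces. Move these steps along the edge, and exchange paths at each vertex. Starting from a chain $Z^+$ with many idle steps, we reach $y$ at total cost $\ell$. Here $y$ is padded with steps of dimension $n$ at the start and $0$ at the end.

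Keep the positions and the list of operations, but let the intermediate chains vary. The cost is a concave function of the type, because $j\mapsto\langle\omega_j,\mu\rangle$ is concave for dominant $\mu$. So some vertex of the convex hull of the types has cost at most $\ell$, and it is realized exactly once. Apply the corresponding divided powers to $w^+$. We obtain a rational form $f$ with $\chi_y(f)=1$. Removing the padding identifies $f$ with an element of $R$. This respects $\chi_y$, since it is a $\mathfrak{gl}_M$-map matching highest weight vectors.

Follow the tropicalization of the form along the sequence. It starts at $0$. A divided power at a common position is an integral map and does not increase it. A change of position increases it by at most the cost. Hence $f^t(\bx)=f^t(x)\le\ell$.

Put $c=\|f\|_\alpha$. By Theorem~\ref{main}(1), $\chi_y$ is nonzero on a short web, so $\by\in\mathcal Y_c$. Step 1 gives $b_\by^t(\bx)\le c+\gamma_0\le\ell$. Together, the three steps prove the theorem for sides $\omega_1$.

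\emph{Step 4: general sides.} Subdivide $y$ to $\tilde y$, and repeat $x_i$ exactly $|\lambda_i|$ times. The least length does not change, since marked points with the same label can be merged or separated using edges of length zero.

The decomposition \eqref{isotypic} comes from the decomposition of each $V^{\otimes|\lambda_i|}$, which also splits the lattice $x_i^{\otimes|\lambda_i|}$. So the tropicalization of an element of $R$ is the maximum over its components. The summand $\Inv(\lambda)\otimes H_\lambda$ is a quotient of two subspaces spanned by Satake basis vectors. By Step 1, its filtration is therefore spanned by the vectors $b_\by\otimes[C]$, and $b_\by^t(\bx)=b^t_{\tilde\by}(\bx)$. All the assertions follow.
\end{proof}

\subsection{Relationship to the duality conjectures}

Theorem~\ref{metric} exhibits the pairing as a crossing number. The labels $Y$ make the graph a weighted web filling $y$, and the labels $X$ make the dual graph a weighted web filling $x$. Each crossing contributes the pairing of its two weights. For fundamental weights this is $\frac12$ when $n=2$. When $n=3$ it is $\frac13$ or $\frac23$, the local contributions used in \cite{SSW}.

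The answer does not depend on our choice of canonical basis.

\begin{cor}
Let $\{\vartheta\}$ be a basis of $\Inv(\lambda)$ such that $(\sum c_\vartheta\vartheta)^t=\max_{c_\vartheta\neq0}\vartheta^t$ on every lamination. Then it can be indexed by laminations so that $\vartheta_\by^t(\bx)$ is the least length in Theorem~\ref{metric}, for all $\bx$.
\end{cor}

\begin{proof}
Choose the indexing from a nonzero term of the determinant of the change of basis, so that $b_\by$ occurs in $\vartheta_\by$. Then $b^t_\by\le\vartheta_\by^t$. At each lamination, both bases have the same number of elements below any given bound. So equality holds.
\end{proof}

The hypothesis is known as valuative independence. For the theta functions of \cite{GHKK} it was established in \cite{CMMM}.

\section{Generalizations}

Theorem~\ref{metric} places no condition on the two laminations, but its equality is proved for generic polygons representing them. For special polygons we have shown only one inequality. In this respect Theorem~\ref{le} says more, since it holds for all triples of points. We have also treated only discs and groups of type $A$, because the dual space $R^\vee$ comes from skew Howe duality.

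The definition of a network needs neither restriction. On a general surface one takes $X$ and $Y$ to be equivariant maps on the universal cover. For a general group they take values in the buildings of $G$ and $G^\vee$. We have not proved the following.

\begin{conj}
For every split semisimple group $G$ and every marked surface without punctures, the pairing of a lamination for $G$ with a lamination for $G^\vee$ is the infimum of the lengths of networks for generic representatives.
\end{conj}

\begin{thebibliography}{CMMM}

\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer, P. Tingley. Affine Mirkovi\'c--Vilonen polytopes. Publ. Math. IH\'ES 120 (2014).

\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer, S. Morrison. Webs and quantum skew Howe duality. Math. Ann. 360 (2014).

\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel, G. Muller. Valuative independence and cluster theta reciprocity. arXiv:2505.09585

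\bibitem[DM]{DM} H. Derksen, V. Makam. Polynomial degree bounds for matrix semi-invariants. Adv. Math. 310 (2017).

\bibitem[DW]{DW} H. Derksen, J. Weyman. Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients. J. Amer. Math. Soc. 13 (2000).

\bibitem[EL]{EL} N. Early, T. Lam. Scaffolds for higher tropical Grassmannians: foundations. arXiv:2604.25211

\bibitem[FG]{FG} V. Fock, A. Goncharov. Moduli spaces of local systems and higher Teichm\"uller theory. Publ. Math. IH\'ES 103 (2006).

\bibitem[FKK]{FKK} B. Fontaine, J. Kamnitzer, G. Kuperberg. Buildings, spiders, and geometric Satake. Compositio Math. 149 (2013).

\bibitem[FLL]{FLL} C. Fraser, T. Lam, I. Le. From dimers to webs. Trans. Amer. Math. Soc. 371 (2019).

\bibitem[Fu]{Fu} W. Fulton. Intersection Theory. Second edition, Springer, 1998.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich. Canonical bases for cluster algebras. J. Amer. Math. Soc. 31 (2018).

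\bibitem[Gi]{Gi} V. Ginzburg. Lagrangian construction of the enveloping algebra $U(\mathfrak{sl}_n)$. C. R. Acad. Sci. Paris 312 (1991).

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer. Generic bases for cluster algebras and the Chamber Ansatz. J. Amer. Math. Soc. 25 (2012).

\bibitem[GS]{GS} A. Goncharov, L. Shen. Geometry of canonical bases and mirror symmetry. Invent. Math. 202 (2015).

\bibitem[GSV]{GSV} M. Gekhtman, M. Shapiro, A. Vainshtein. Cluster Algebras and Poisson Geometry. Amer. Math. Soc., 2010.

\bibitem[Hi]{Hi} H. Hirai. Computing the degree of determinants via discrete convex optimization on Euclidean buildings. SIAM J. Appl. Algebra Geom. 3 (2019).

\bibitem[HIOS]{HIOS} H. Hirai, Y. Iwamasa, T. Oki, T. Soma. Algebraic combinatorial optimization on the degree of determinants of noncommutative symbolic matrices. arXiv:2310.15502

\bibitem[KaLS]{KaLS} D. Kaledin, M. Lehn, C. Sorger. Singular symplectic moduli spaces. Invent. Math. 164 (2006).

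\bibitem[Ki]{Ki} A. King. Moduli of representations of finite dimensional algebras. Quart. J. Math. 45 (1994).

\bibitem[KnLS]{KnLS} A. Knutson, T. Lam, D. Speyer. Positroid varieties: juggling and geometry. Compositio Math. 149 (2013).

\bibitem[Le]{Le} I. Le. Intersection pairings for higher laminations. arXiv:1708.00780

\bibitem[Le1]{Le1} I. Le. Higher laminations and affine buildings. Geom. Topol. 20 (2016).

\bibitem[LO]{LO} I. Le, E. O'Dorney. Geometry of positive configurations in affine buildings. arXiv:1511.00165

\bibitem[MV]{MV} I. Mirkovi\'c, K. Vilonen. Geometric Langlands duality and representations of algebraic groups over commutative rings. Ann. of Math. 166 (2007).

\bibitem[Na]{Na} H. Nakajima. Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras. Duke Math. J. 76 (1994).

\bibitem[Sp]{Sp} N. Spaltenstein. The fixed point set of a unipotent transformation on the flag manifold. Indag. Math. 38 (1976).

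\bibitem[SSW]{SSW} L. Shen, Z. Sun, D. Weng. Intersections of dual $SL_3$-webs. arXiv:2311.15466

\end{thebibliography}
\end{document}
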